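\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{ther}{Theorem}
\renewcommand{\thether}{\Alph{ther}}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\id}{\operatorname{id}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}

\numberwithin{equation}{section}

\begin{document}

\title{Kirszbraun's Theorem under an Order Constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gargiulo and Ok showed that increasing Lipschitz maps between ordered Hilbert spaces cannot in general be extended with the same Lipschitz constant, and proposed a quantitative study of the problem. We show that no finite loss in the constant suffices. We then restrict attention to maps satisfying the natural two-point necessary condition. If the positive cone of the domain is at least two-dimensional, these extend with bounded loss exactly when the target is finite-dimensional with a simplicial cone. For maps $\R^d\to\R^m$ with the coordinatewise orders and $d\geq 3$, the optimal loss is exactly $\sqrt m$.
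\end{abstract}

\maketitle

\section*{Introduction}

\noindent
Let $X$ and $Y$ be real Hilbert spaces and $A\subseteq X$. By the theorem of Kirszbraun \cite{Kirszbraun} and Valentine \cite{Valentine}, every $L$-Lipschitz map $f\colon A\to Y$ is the restriction of an $L$-Lipschitz map $X\to Y$. Suppose now that $X$ and $Y$ are {\bf Hilbert posets}, that is, they are ordered by closed convex pointed cones $X_+$ and $Y_+$, and that $f$ is {\bf increasing}: $a\leq b$ implies $f(a)\leq f(b)$. One would like the extension to be increasing as well.

For real-valued functions, Ok characterized the ordered metric spaces on which this can always be arranged (see \cite[Section~2.2]{GO}). Gargiulo and Ok \cite{GO} recently treated vector-valued maps. They showed that it can be arranged if $\dim X=1$, but not if $\dim X\geq2$ and both orders are non-trivial. Their result leaves room for an extension with a larger Lipschitz constant, and they close their paper by proposing to study the problem quantitatively. The basic question is then:
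\begin{quote}
{\it For which Hilbert posets $X$, $Y$ is there a constant $K$ such that every increasing $1$-Lipschitz map $A\to Y$, $A\subseteq X$, has an increasing $K$-Lipschitz extension to $X$?}
\end{quote}
In this paper we answer this question for non-trivial orders. Outside the one-dimensional case there is no such constant:

\begin{ther}\label{thm:A}
Suppose $\dim X\geq 2$, $X_+\neq\{0\}$, and $Y_+\neq\{0\}$. For every $K$ there is an increasing $1$-Lipschitz map from a two-point subset of $X$ to $Y$ which has no increasing $K$-Lipschitz extension to $X$. There is also an increasing $1$-Lipschitz map from a closed discrete subset of $X$ to $Y$ which has no continuous increasing extension to $X$.
\end{ther}

The proof is short, and the first assertion holds for all connected domains whose order is neither trivial nor total, see Corollary~\ref{cor:connected}. The obstruction can be described exactly. For $x$ in a Hilbert poset $X$ put
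$$\rho(x):=\dist(x,-X_+).$$
If $f\colon A\to Y$ has an increasing $L$-Lipschitz extension to $X$, then
$$\norm{f(a)-f(b)}\leq L\,\norm{a-b}\quad\text{and}\quad \rho\big(f(a)-f(b)\big)\leq L\,\rho(a-b)\qquad (a,b\in A).$$
We call a map satisfying these inequalities {\bf $L$-admissible}. For $Y=\R$, admissibility is also sufficient (Lemma~\ref{lem:McShane}), and for trivial orders it is just the Lipschitz condition. So it is for admissible maps that one may hope for an ordered Kirszbraun theorem.

Let $\kappa(X,Y)\in[0,\infty]$ be the infimum of all $K$ such that every $1$-admissible map from a subset of $X$ to $Y$ has an increasing $K$-Lipschitz extension to $X$. Define $\kappa_n(X,Y)$ in the same way, allowing only subsets with at most $n$ elements. Our main result is the following classification.

\begin{ther}\label{thm:B}
Suppose the linear span of $X_+$ has dimension at least $2$. Then $\kappa(X,Y)$ is finite if and only if $Y$ is finite-dimensional and $Y_+$ is generated by a basis of $Y$.
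\end{ther}

In particular, $\kappa(X,Y)=\infty$ if $Y$ is $\ell_2$ with its usual order, or the space of symmetric $k\times k$ matrices ($k\geq 2$) ordered by positive semidefiniteness. The hypothesis on $X_+$ cannot be dropped, see Example~\ref{ex:ray}.

Up to linear isomorphism, the targets which remain are the spaces $\R^m$ with the coordinatewise order. Extending each coordinate separately costs a factor $\sqrt m$. It is precisely this factor that Kirszbraun's Theorem removes in the unordered setting. In the presence of an order it usually cannot be improved at all:

\begin{ther}\label{thm:C}
Suppose $\dim X\geq2$ and $X_+\neq\{0\}$, and let $m\geq1$.
\begin{enumerate}
\item We have $\frac12\,m^{1/4}\leq\kappa(X,\R^m)\leq\sqrt m$.
\item If $X_+$ lies in a closed hyperplane, then $\kappa(X,\R^m)=\sqrt m$.
\item If some supporting hyperplane of $X_+$ contains two linearly independent vectors of $X_+$, then $\kappa(X,\R^m)=\sqrt m$, and for all $n\geq2$,
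$$\textstyle\frac13\min\{n,\sqrt m\}\leq\kappa_n(X,\R^m)\leq\min\{n,\sqrt m\}.$$
\end{enumerate}
\end{ther}

Part (3) applies to $X=\R^d$ for every $d\geq3$. Its linear growth in $n$ should be compared with the unordered situation. There, Hilbert space valued maps on $n$-point subsets of an arbitrary metric space extend with loss $O(\sqrt{\log n})$, by Johnson and Lindenstrauss \cite{JL}.

Two cases of the problem for admissible maps are not settled here. If $X_+$ is a ray, we obtain a necessary condition on finite-dimensional targets (Proposition~\ref{prop:polyhedral}), but no classification. For $X=\R^2$ we do not know the order of growth of $\kappa(X,\R^m)$.

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} collects the facts about $\rho$ that we need, together with a device for producing admissible maps. We prove Theorem~\ref{thm:A} in Section~\ref{sec:A} and Theorem~\ref{thm:C} in Section~\ref{sec:C}. Part (1) of the latter is an ingredient in the proof of Theorem~\ref{thm:B}, given in Section~\ref{sec:B}. Section~\ref{sec:variants} treats domains ordered by a ray and general ordered metric spaces.

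\subsection*{Conventions and notations}
Throughout, $X$, $Y$, $Z$ are real Hilbert posets. We write $x\leq y$ for $y-x\in X_+$, and $[x,y]:=\{z:x\leq z\leq y\}$. The dual cone is
$$X_+^*:=\big\{\xi\in X:\ip{\xi}{v}\geq0\text{ for all }v\in X_+\big\}.$$
The space $\R^m$ always carries the Euclidean norm and the coordinatewise order. Thus $\rho(y)=\norm{y_+}$ for $y\in\R^m$, where $y_+$ is the positive part of $y$. By scaling, if $K>\kappa(X,Y)$ and $L>0$, then every $L$-admissible map has an increasing $KL$-Lipschitz extension, and similarly for $\kappa_n$.

\section{Preliminaries}\label{sec:prelim}

\subsection{The half-norm of a cone}
The function $\rho$ is known as the canonical half-norm of $X$, see \cite{ACK}. It is subadditive, positively homogeneous, and increasing. Moreover $\rho(x)\leq\norm x$, and $\rho(x)=0$ if and only if $x\leq0$. In particular, admissible maps are increasing.

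By Moreau's decomposition theorem \cite{Moreau}, applied to $-X_+$ and its polar cone, each $x\in X$ can be written as
\begin{equation}\label{eq:Moreau}
x=\xi-v\qquad\text{with $\xi\in X_+^*$, $v\in X_+$, $\ip\xi v=0$,}
\end{equation}
and then $\rho(x)=\norm\xi$. Consequently
\begin{equation}\label{eq:dual}
\rho(x)=\max\big\{\ip\xi x:\xi\in X_+^*,\ \norm\xi\leq1\big\}.
\end{equation}

\begin{lemma}\label{lem:necessary}
Every increasing $L$-Lipschitz map $F\colon X\to Y$ is $L$-admissible.
\end{lemma}
\begin{proof}
Let $a,b\in X$ and $v\in X_+$. Since $F(a)\leq F(a+v)$, we have
$$\rho\big(F(a)-F(b)\big)\leq\norm{F(a+v)-F(b)}\leq L\,\norm{a-b+v}.$$
Now take the infimum over $v$.
\end{proof}

The converse for real-valued functions is given by McShane's formula \cite{McShane}, with $\rho$ in place of the norm.

\begin{lemma}\label{lem:McShane}
Let $\emptyset\neq A\subseteq X$, and let $f\colon A\to\R$ satisfy $f(a)-f(b)\leq L\,\rho(a-b)$ for all $a,b\in A$. Then
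$$F(x):=\inf_{a\in A}\big(f(a)+L\,\rho(x-a)\big)$$
defines an increasing $L$-Lipschitz extension of $f$ to $X$.
\end{lemma}
\begin{proof}
For $a,b\in A$ and $x\in X$, subadditivity gives
$$f(a)+L\rho(x-a)\geq f(b)-L\rho(b-a)+L\rho(x-a)\geq f(b)-L\rho(b-x).$$
So $F$ is finite, and taking $x=b$ shows that $F$ extends $f$. Subadditivity also gives $F(x)-F(y)\leq L\rho(x-y)$ for all $x,y\in X$, which implies the remaining assertions.
\end{proof}

\begin{lemma}\label{lem:transfer}
Let $T\colon Z\to Y$ and $S\colon Y\to Z$ be increasing bounded linear maps with $ST=\id$. Then $\kappa(X,Z)\leq\norm S\,\norm T\,\kappa(X,Y)$, and likewise for $\kappa_n$.
\end{lemma}
\begin{proof}
If $f\colon A\to Z$ is $1$-admissible, then $T\circ f$ is $\norm T$-admissible by Lemma~\ref{lem:necessary}. If $F$ is an increasing extension of $T\circ f$, then $S\circ F$ is an increasing extension of $f$.
\end{proof}

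\subsection{Two facts about cones}
The first of these provides the plane in which most of our examples live.

\begin{lemma}\label{lem:plane}
Suppose $\dim X\geq2$ and $X_+\neq\{0\}$. Then there are orthogonal unit vectors $v\in X_+$ and $\xi\in X_+^*$.
\end{lemma}
\begin{proof}
The sets $X_+^*\setminus\{0\}$ and $(-X_+)\setminus\{0\}$ are non-empty, disjoint, and closed in the connected space $X\setminus\{0\}$. So some $x\in X$ lies in neither $X_+^*$ nor $-X_+$. Both terms in the decomposition \eqref{eq:Moreau} of $x$ are then non-zero, and we normalize them.
\end{proof}

\begin{lemma}\label{lem:antichain}
Let $W$ be a linear subspace of $X$ containing two linearly independent vectors of $X_+$. Then $W\cap X_+$ contains infinitely many pairwise incomparable non-zero vectors.
\end{lemma}
\begin{proof}
Let $E$ be the plane spanned by the two vectors. The closed pointed cone $E\cap X_+$ is generated by a basis $g,g'$ of $E$, and it contains no non-zero multiple of $g-g'$. Hence the vectors $(1-t)g+tg'$ with $0\leq t\leq1$ have the required property.
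\end{proof}

\subsection{Constructing admissible maps}
Moving points far apart makes most of the inequalities in the definition of admissibility automatic. The next lemma records which ones remain to be checked.

\begin{lemma}\label{lem:device}
Let $L>0$, and let $(p_\alpha,w_\alpha,y_\alpha)$ be a finite family in $X\times X\times Y$ such that for all indices $\alpha$, $\beta$:
\begin{enumerate}
\item if $w_\alpha=w_\beta$, then $\norm{y_\alpha-y_\beta}\leq L\,\norm{p_\alpha-p_\beta}$;
\item if $w_\alpha\leq w_\beta$, then either $y_\alpha\leq y_\beta$, or there is a unit vector $\zeta\in X_+^*$ orthogonal to $w_\alpha-w_\beta$ with $\rho(y_\alpha-y_\beta)\leq L\,\ip\zeta{p_\alpha-p_\beta}$.
\end{enumerate}
Then for all sufficiently large $R$, the assignment $p_\alpha+Rw_\alpha\mapsto y_\alpha$ is a well-defined $L$-admissible map. Every increasing extension $F\colon X\to Y$ of this map satisfies
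$$F(p_\alpha)\geq y_\alpha\ \text{ if $w_\alpha\leq0$},\qquad F(p_\alpha)\leq y_\alpha\ \text{ if $w_\alpha\geq0$}.$$
\end{lemma}
\begin{proof}
Put $z_\alpha:=p_\alpha+Rw_\alpha$. If $w_\alpha\neq w_\beta$, then $\norm{z_\alpha-z_\beta}\to\infty$ as $R\to\infty$. Together with (1), this shows that the map is well defined and $L$-Lipschitz for large $R$. If $w_\alpha\not\leq w_\beta$, then
$$\rho(z_\alpha-z_\beta)\geq R\,\rho(w_\alpha-w_\beta)-\norm{p_\alpha-p_\beta}\to\infty.$$
If $w_\alpha\leq w_\beta$, then by (2) and \eqref{eq:dual}, either $\rho(y_\alpha-y_\beta)=0$ or
$$\rho(y_\alpha-y_\beta)\leq L\,\ip\zeta{z_\alpha-z_\beta}\leq L\,\rho(z_\alpha-z_\beta).$$
This proves admissibility. The last assertion follows by comparing $p_\alpha$ with $z_\alpha$.
\end{proof}

\section{Proof of Theorem~\ref{thm:A}}\label{sec:A}

\noindent
Take $v$, $\xi$ as in Lemma~\ref{lem:plane}, and a unit vector $u\in Y_+$. Since $Y_+$ is pointed, $\rho(u)>0$. For integers $k\geq1$ put
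$$a_k:=\tfrac1k\,\xi-kv,\qquad b_k:=-\tfrac1k\,\xi+kv.$$
These points form a closed discrete set $A$. Define $f\colon A\to Y$ by $f(a_k):=u$ and $f(b_k):=0$. For all $k$, $l$ we have $\ip\xi{a_k-b_l}>0$, so $a_k\not\leq b_l$; hence $f$ is increasing. Also $\norm{a_k-b_l}\geq2$, so $f$ is $1$-Lipschitz.

Let $F\colon X\to Y$ be increasing and agree with $f$ at $a_k$ and $b_k$. From $a_k\leq\xi/k$ and $-\xi/k\leq b_k$ we get $F(\xi/k)-F(-\xi/k)\geq u$, and therefore
$$\norm{F(\xi/k)-F(-\xi/k)}\geq\rho(u).$$
Thus every increasing extension of $f|\{a_k,b_k\}$ has Lipschitz constant at least $k\rho(u)/2$, and no increasing extension of $f$ is continuous at $0$. \qed

\section{Proof of Theorem~\ref{thm:C}}\label{sec:C}

\noindent
{\it In this section we assume that $\dim X\geq2$ and $X_+\neq\{0\}$.}

\subsection{Upper bounds}
Let $f=(f_1,\dots,f_m)\colon A\to\R^m$ be $1$-admissible, with $A\neq\emptyset$. For each $j$ put
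$$\lambda_j:=\sup\left\{\frac{\big(f_j(a)-f_j(b)\big)_+}{\rho(a-b)}:a,b\in A,\ a\not\leq b\right\},$$
where the supremum of the empty set is $0$. Since $f$ is increasing, Lemma~\ref{lem:McShane} extends $f_j$ to an increasing $\lambda_j$-Lipschitz function. So $f$ has an increasing extension with Lipschitz constant at most $(\sum_j\lambda_j^2)^{1/2}$.

We have $\lambda_j\leq1$, hence $\kappa(X,\R^m)\leq\sqrt m$. If $\abs A\leq n$, then moreover
$$\sum_j\lambda_j^2\leq\sum_{a\not\leq b}\frac{\norm{(f(a)-f(b))_+}^2}{\rho(a-b)^2}\leq n(n-1),$$
hence $\kappa_n(X,\R^m)\leq n$. This proves all upper bounds in the theorem.

\subsection{Prescribing each coordinate at its own scale}
An admissible map can force the values of its extensions along a segment which does not meet its domain. It can even do so for each coordinate on a different grid. This is the source of the lower bounds in (1) and (2).

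Fix orthogonal unit vectors $v\in X_+$ and $\xi\in X_+^*$. Let $S_1\subseteq\cdots\subseteq S_m$ be finite subsets of $[0,1]$, let $\varphi_1,\dots,\varphi_m\colon[0,1]\to[0,1]$, and let $L>0$. We assume that
\begin{equation}\label{eq:scales}
\sum_{i=\ell}^m\big(\varphi_i(s)-\varphi_i(s')\big)^2\leq L^2(s-s')^2\qquad\text{for $1\leq\ell\leq m$ and $s,s'\in S_\ell$.}
\end{equation}
Let $E_j$ be the sum of the numbers $(\varphi_j(s')-\varphi_j(s))^2/(s'-s)$ over all pairs $s<s'$ of consecutive elements of $S_j$.

\begin{proposition}\label{prop:scales}
Suppose that all $\varphi_j$ are increasing, or that $\xi$ is orthogonal to $X_+$. Then
$$L^2\,\kappa(X,\R^m)^2\geq E_1+\cdots+E_m.$$
\end{proposition}
\begin{proof}
For $1\leq j\leq m$ and $s\in S_j$ put
\begin{align*}
y^-_{j,s}&:=\big(0,\dots,0,\varphi_j(s),\dots,\varphi_m(s)\big),\\
y^+_{j,s}&:=\big(1,\dots,1,\varphi_j(s),\dots,\varphi_m(s)\big).
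\end{align*}
We check the hypotheses of Lemma~\ref{lem:device} for the family consisting of all triples
$$(s\xi,\,-jv,\,y^-_{j,s})\qquad\text{and}\qquad(s\xi,\,jv,\,y^+_{j,s}).$$
Hypothesis (1) is \eqref{eq:scales}. For (2), let $\alpha$ and $\beta$ have indices $(j,s)$ and $(k,s')$, suppose $w_\alpha\leq w_\beta$, and put $\ell:=\max\{j,k\}$. Then $w_\alpha=-\ell v$ or $w_\beta=\ell v$. In the first case the first $\ell-1$ coordinates of $y_\alpha$ are $0$. In the second case the first $\ell-1$ coordinates of $y_\beta$ are $1$. In both cases these coordinates of $y_\alpha-y_\beta$ are non-positive. For $i\geq\ell$, the $i$th coordinate of $y_\alpha-y_\beta$ is $\varphi_i(s)-\varphi_i(s')$. Since $s,s'\in S_\ell$, \eqref{eq:scales} yields
$$\rho(y_\alpha-y_\beta)\leq L\,\abs{s-s'}.$$
If $s\geq s'$, then (2) holds with $\zeta=\xi$. If $s<s'$ and the $\varphi_i$ are increasing, then $y_\alpha\leq y_\beta$. If $s<s'$ and $\xi$ is orthogonal to $X_+$, then $-\xi\in X_+^*$, and (2) holds with $\zeta=-\xi$.

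Let $K>\kappa(X,\R^m)$. The admissible map provided by the lemma has an increasing $KL$-Lipschitz extension $F$. Put $G(s):=F(s\xi)$. For $s\in S_j$ we have $y^-_{j,s}\leq G(s)\leq y^+_{j,s}$, so $G_j(s)=\varphi_j(s)$. Applying the Cauchy--Schwarz Inequality between consecutive points of $S_j$ gives $\int_0^1(G_j')^2\geq E_j$. Hence
$$K^2L^2\geq\int_0^1\norm{G'(s)}^2\,ds\geq E_1+\cdots+E_m.\qedhere$$
\end{proof}

\begin{proof}[Proof of part \textup{(1)}]
Take $v$, $\xi$ from Lemma~\ref{lem:plane}. Let $q:=\lceil\sqrt m\,\rceil$ and $S_j:=q^{-j}\Z\cap[0,1]$. Let $\varphi_j(s)$ be the measure of
$$[0,s]\cap\big(q^{1-j}\Z+[0,q^{-j}]\big).$$
Thus $\varphi_j$ is increasing and $1$-Lipschitz. It has slope $1$ on a proportion $1/q$ of the intervals between consecutive points of $S_j$, and is constant on the others. So $E_j=1/q$.

If $i>\ell$ and $s\in S_\ell$, then $s\in q^{1-i}\Z$, and hence $\varphi_i(s)=s/q$. The left-hand side of \eqref{eq:scales} is therefore at most $(1+m/q^2)(s-s')^2$, and we may take $L=\sqrt2$. As $q\leq2\sqrt m$, the proposition gives
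$$2\,\kappa(X,\R^m)^2\geq m/q\geq\tfrac12\sqrt m.\qedhere$$
\end{proof}

\begin{proof}[Proof of part \textup{(2)}]
Take a unit vector $\xi$ orthogonal to $X_+$ and a unit vector $v\in X_+$. Let $S_j:=2^{-j}\Z\cap[0,1]$ and $\varphi_j(s):=\dist(s,2^{1-j}\Z)$. Then $E_j=1$, and $\varphi_i$ vanishes on $S_\ell$ for $i>\ell$. So \eqref{eq:scales} holds with $L=1$, and $\kappa(X,\R^m)^2\geq m$.
\end{proof}

\subsection{Antichains in a face}
Under the hypothesis of part (3), a single scale is enough, and each \emph{pair} of points of the domain can be given its own coordinate.

\begin{proposition}\label{prop:grid}
Suppose $\xi\in X_+^*$ is a unit vector such that $\xi^\perp$ contains two linearly independent vectors of $X_+$. Then $\kappa_{k+l}(X,\R^{kl})\geq\sqrt{kl}$ for all $k,l\geq1$.
\end{proposition}
\begin{proof}
Let $g_1,g_2,\dots$ be pairwise incomparable non-zero vectors in $\xi^\perp\cap X_+$ (Lemma~\ref{lem:antichain}). We view $\R^{kl}$ as the space of $k\times l$ matrices. Let $\mathbf 1$ be the matrix all of whose entries are $1$. Let $r_i$ and $c_j$ be the indicator matrices of the $i$th row and the $j$th column. Consider the $k+l$ triples
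$$(\xi,\,-g_i,\,r_i)\quad(1\leq i\leq k),\qquad(0,\,g_j,\,\mathbf 1-c_j)\quad(1\leq j\leq l).$$
Their middle entries are distinct, and the only strict order relations among them are $-g_i\leq g_j$. The positive part of $r_i-(\mathbf 1-c_j)$ has a single non-zero entry, equal to $1$, in position $(i,j)$. So Lemma~\ref{lem:device} applies with $L=1$ and $\zeta=\xi$.

Let $F$ be an increasing extension of the resulting map. Then $F(\xi)\geq r_i$ for all $i$, so $F(\xi)\geq\mathbf 1$. Also $F(0)\leq\mathbf 1-c_j$ for all $j$, so $F(0)\leq0$. Hence $\norm{F(\xi)-F(0)}\geq\sqrt{kl}$.
\end{proof}

\begin{proof}[Proof of part \textup{(3)}]
A supporting hyperplane of $X_+$ has the form $\xi^\perp$ for a unit vector $\xi\in X_+^*$, so the proposition applies. With $k=m$ and $l=1$ it gives $\kappa(X,\R^m)\geq\sqrt m$. Next let $n\geq2$ and
$$k:=\min\big\{\lfloor n/2\rfloor,\lfloor\sqrt m\rfloor\big\}\geq\tfrac13\min\{n,\sqrt m\}.$$
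Lemma~\ref{lem:transfer}, applied to the coordinate inclusion and projection, gives
$$\kappa_n(X,\R^m)\geq\kappa_{2k}(X,\R^{k^2})\geq k.\qedhere$$
\end{proof}

\section{Proof of Theorem~\ref{thm:B}}\label{sec:B}

\noindent
If $Y$ has finite dimension $m$ and $Y_+$ is generated by a basis, then $Y$ is linearly order isomorphic to $\R^m$. So $\kappa(X,Y)<\infty$ by Lemma~\ref{lem:transfer} and Theorem~\ref{thm:C}.

{\it For the rest of this section we assume that $X_+$ spans a space of dimension at least $2$, and that $\kappa(X,Y)<K<\infty$.}\/ We first show that $Y$ is a vector lattice, and then bound its dimension.

\subsection{Three properties of the target}
Fix incomparable non-zero $g_1,g_2\in X_+$ (Lemma~\ref{lem:antichain}), and $v$, $\xi$ as in Lemma~\ref{lem:plane}.

\begin{lemma}\label{lem:three}
There is a constant $C$ such that the following hold in $Y$.
\begin{enumerate}
\item If $u_i\leq u_j'$ for all $i,j\in\{1,2\}$, then some $y$ satisfies $u_i\leq y\leq u_j'$ for all $i,j\in\{1,2\}$.
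\item For every $y$ there is some $z$ with $z\geq y$, $z\geq0$, and $\norm z\leq C\,\norm y$.
\item If $y\geq0$, then $\norm y\leq K\rho(y)$. In particular, $0\leq y\leq z$ implies $\norm y\leq K\norm z$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), apply Lemma~\ref{lem:device} to the triples $(0,-g_i,u_i)$ and $(0,g_j,u_j')$. If $F$ is an increasing extension of the resulting map, then $y:=F(0)$ is as required.

For (2), fix $R>0$ with $R\rho(g_1-g_2)\geq1$ and $R\rho(g_2-g_1)\geq1$. If $\norm y\leq1$, then the map given by $-Rg_1\mapsto y$ and $-Rg_2\mapsto0$ is $1$-admissible. Let $F$ be an increasing $K$-Lipschitz extension, and put $z:=F(0)$. Then $z\geq y$, $z\geq0$, and $\norm z\leq KR\norm{g_2}=:C$. The general case follows by scaling.

For (3), let $y\geq0$ and $L>\rho(y)$. The triples
$$(\xi,-v,y),\qquad(0,0,0),\qquad(\xi,v,y)$$
satisfy the hypotheses of Lemma~\ref{lem:device}: for the first and second triple use $\zeta=\xi$, and the other comparable pairs have comparable values. An increasing $KL$-Lipschitz extension $F$ satisfies $F(0)=0$ and $y\leq F(\xi)\leq y$. So $\norm y\leq KL$, and we let $L\to\rho(y)$.
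\end{proof}

\subsection{The lattice structure}
That a reflexive space with the properties just listed is a lattice goes back to And\^o \cite{Ando}. We include the argument for the reader's convenience.

\begin{lemma}\label{lem:lattice}
The space $Y$ is a Dedekind complete vector lattice. With $M:=4KC$, we have $\norm y\leq M\norm z$ whenever $\abs y\leq\abs z$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:three},~(3), order intervals in $Y$ are bounded. Being closed and convex, they are weakly compact.

Let $B\subseteq Y$ be non-empty, and suppose that the set $U$ of its upper bounds is non-empty and downward directed. Fix $b\in B$. Since $U$ is closed and convex, the sets $U\cap[b,u]$, where $u\in U$, are weakly compact. They have the finite intersection property, and a point in their intersection is a least upper bound of $B$.

If $B$ has two elements, then $U$ is non-empty by part (2) of Lemma~\ref{lem:three}, and downward directed by part (1). So $Y$ is a vector lattice. For arbitrary $B$, the set $U$ is now closed under finite infima, so $Y$ is Dedekind complete.

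Suppose $\abs y\leq\abs z$. Take $z',z''\geq0$ of norm at most $C\norm z$ with $z'\geq z$ and $z''\geq-z$. Then $0\leq y_\pm\leq z'+z''$, so $\norm{y_\pm}\leq2KC\norm z$, and the estimate follows.
\end{proof}

We use the following standard facts about a Dedekind complete vector lattice; see \cite[\S\S24--26]{LZ}. Every band in it is the range of a band projection. If there is no infinite family of pairwise disjoint non-zero positive elements, then the lattice is isomorphic to $\R^m$ for some $m$. By the second fact, the next lemma completes the proof of Theorem~\ref{thm:B}.

\begin{lemma}
If $y_1,\dots,y_m\in Y_+$ are pairwise disjoint unit vectors, then
$$m^{1/4}\leq2K^2M^2.$$
\end{lemma}
\begin{proof}
Let $P_i$ be the projection onto the band generated by $y_i$. Then $P_i$ is increasing, $P_iy_j=\delta_{ij}y_j$, and $\abs{\sum_i\varepsilon_iP_iy}\leq\abs y$ for all $y\in Y$ and all signs $\varepsilon_i$. By \eqref{eq:dual} and Lemma~\ref{lem:three},~(3), there are $\eta_i\in Y_+^*$ with $\norm{\eta_i}\leq1$ and $\ip{\eta_i}{y_i}\geq1/K$. Define increasing linear maps $T\colon\R^m\to Y$ and $S\colon Y\to\R^m$ by
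$$Tc:=\sum_ic_iy_i,\qquad(Sy)_i:=\frac{\ip{\eta_i}{P_iy}}{\ip{\eta_i}{y_i}}.$$
Then $ST=\id$.

Write $\mathbb E$ for the average over all signs. By disjointness, $\abs{Tc}=\abs{\sum_i\varepsilon_ic_iy_i}$ for every choice of signs. So Lemma~\ref{lem:lattice} and the parallelogram law give
\begin{align*}
\norm{Tc}^2&\leq M^2\,\mathbb E\,\Big\lVert\sum_i\varepsilon_ic_iy_i\Big\rVert^2=M^2\norm c^2,\\
\norm{Sy}^2&\leq K^2\sum_i\norm{P_iy}^2=K^2\,\mathbb E\,\Big\lVert\sum_i\varepsilon_iP_iy\Big\rVert^2\leq K^2M^2\norm y^2.
\end{align*}
By Theorem~\ref{thm:C},~(1) and Lemma~\ref{lem:transfer},
$$\tfrac12\,m^{1/4}\leq\kappa(X,\R^m)\leq KM^2\,\kappa(X,Y)\leq K^2M^2.\qedhere$$
\end{proof}

\begin{remark}
All maps used in the proof have finite domains. So in Theorem~\ref{thm:B} one may replace $\kappa(X,Y)$ by $\sup_n\kappa_n(X,Y)$.
\end{remark}

The case $X=\R^2$ is covered by Theorem~\ref{thm:B} and by Theorem~\ref{thm:C},~(1), but by neither (2) nor (3) of the latter.

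\begin{question}
Is $\kappa(\R^2,\R^m)=O(m^{1/4})$?
\end{question}

\section{Some Variants}\label{sec:variants}

\noindent
We first consider the domains excluded from Theorem~\ref{thm:B}, and then extend the first assertion of Theorem~\ref{thm:A} to ordered metric spaces.

\subsection{Domains ordered by a ray}
If $X_+=\{0\}$, then $\kappa(X,Y)\leq1$ by Kirszbraun's Theorem. If $\dim X=1$, then $\kappa(X,Y)\leq1$ by affine interpolation \cite[Theorem~2]{GO}. {\it In this subsection we assume that $\dim X\geq2$ and that $X_+$ is the ray spanned by a unit vector $v$.}\/ Theorem~\ref{thm:C},~(2) and Lemma~\ref{lem:transfer} show that $\kappa(X,\R^m)=\sqrt m$ and $\kappa(X,\ell_2)=\infty$. Nevertheless, Theorem~\ref{thm:B} does not extend to this case:

\begin{example}\label{ex:ray}
Let $Y$ be any Hilbert space with $Y_+=\{0\}$, and let $\pi$ be the orthogonal projection of $X$ onto $v^\perp$. We have $\min\{\rho(x),\rho(-x)\}=\norm{\pi x}$ on $X$, whereas $\rho$ is the norm on $Y$. So a $1$-admissible map $f\colon A\to Y$ has the form $f=g\circ\pi$, where $g\colon\pi(A)\to Y$ is $1$-Lipschitz. If $G$ is a $1$-Lipschitz extension of $g$ to $v^\perp$, then $G\circ\pi$ is an increasing extension of $f$. Thus $\kappa(X,Y)\leq1$.
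\end{example}

Curved cones, on the other hand, are ruled out already by three points.

\begin{proposition}\label{prop:polyhedral}
Suppose $Y$ is finite-dimensional and $\kappa_3(X,Y)<\infty$. Then $Y_+$ is polyhedral.
\end{proposition}
\begin{proof}
We may assume $m:=\dim Y\geq2$. Let $K>\kappa_3(X,Y)$, and take a unit vector $\xi\perp v$, so that $\pm\xi\in X_+^*$. Given $u\leq u'$ and $y$ in $Y$, Lemma~\ref{lem:device} applies to the triples
$$(0,-v,u),\qquad(\xi,0,y),\qquad(0,v,u')$$
for any $L>\max\{\rho(u-y),\rho(y-u')\}$. An increasing $KL$-Lipschitz extension $F$ satisfies $F(0)\in[u,u']$ and $F(\xi)=y$. Hence
\begin{equation}\label{eq:errorbound}
\dist\big(y,[u,u']\big)\leq K\max\big\{\rho(u-y),\rho(y-u')\big\}.
\end{equation}

Let $D$ be the intersection of $Y_+^*$ with the closed unit ball. Since $Y_+$ is pointed, $D$ is a convex body. Let $g$ be a unit vector spanning an extreme ray of $Y_+$, and put $D_g:=D\cap g^\perp$, a subset of the boundary of $D$.

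For every integer $N\geq1$ we have $[-Ng,Ng]\subseteq\R g$. Let $y\perp g$. By \eqref{eq:errorbound} and \eqref{eq:dual}, there is $\eta_N\in D$ with
$$\abs{\ip{\eta_N}y}-N\ip{\eta_N}g\geq\norm y/K.$$
In particular $0\leq\ip{\eta_N}g\leq\norm y/N$. So an accumulation point $\eta$ of $(\eta_N)$ lies in $D_g$ and satisfies $\abs{\ip\eta y}\geq\norm y/K$. As $0\in D_g$, it follows that $D_g-D_g$ contains the ball of radius $1/K$ about $0$ in $g^\perp$. The Rogers--Shephard Inequality \cite{RS} states that $\operatorname{vol}(B-B)\leq\binom{2k}{k}\operatorname{vol}(B)$ for convex bodies $B\subseteq\R^k$. Hence the $(m-1)$-dimensional volume of $D_g$ is bounded below by a positive number depending only on $m$ and $K$.

Distinct extreme rays give distinct hyperplanes $g^\perp$, so the sets $D_g$ overlap in null sets. Since $D$ has finite surface area, $Y_+$ has only finitely many extreme rays. Being closed and pointed, it is generated by them.
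\end{proof}

\begin{question}
Is $\kappa(X,Y)$ finite whenever $X_+$ is a ray, $Y$ is finite-dimensional, and $Y_+$ is polyhedral?
\end{question}

\subsection{Ordered metric spaces}
Let $(P,d)$ be a metric space with at least two points, equipped with a partial order. For $a,b\in P$ let $\delta(a,b)$ be the infimum of the sums $\sum_{i=1}^kd(x_i,x_i')$ over all $k\geq1$ and all points with
$$a\leq x_1,\qquad x_i'\leq x_{i+1}\quad(1\leq i<k),\qquad x_k'\leq b.$$
Then $\delta$ satisfies the triangle inequality, $\delta\leq d$, and $\delta(a,b)=0$ if $a\leq b$. In particular, $\delta$ is continuous. Put
$$r(P):=\sup\left\{\frac{d(a,b)}{\delta(a,b)}:a\not\leq b\right\}\in[1,\infty].$$
The next proposition is a quantitative form of Ok's characterization, which concerns the case $r(P)=1$.

\begin{proposition}\label{prop:metric}
If $r(P)<\infty$, then every increasing $1$-Lipschitz function from a subset of $P$ to $\R$ has an increasing $r(P)$-Lipschitz extension to $P$. For every $K<r(P)$, some increasing $1$-Lipschitz function from a two-point subset of $P$ to $[0,\infty)$ has no increasing $K$-Lipschitz extension $P\to\R$.
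\end{proposition}
\begin{proof}
Let $r:=r(P)<\infty$, and let $f\colon A\to\R$ be increasing and $1$-Lipschitz, with $A\neq\emptyset$. Distinguishing the cases $a\leq b$ and $a\not\leq b$, we see that $f(a)-f(b)\leq r\,\delta(a,b)$ for $a,b\in A$. As in Lemma~\ref{lem:McShane}, the function
$$x\mapsto\inf_{a\in A}\big(f(a)+r\,\delta(x,a)\big)$$
is the required extension.

Conversely, every increasing $K$-Lipschitz $F\colon P\to\R$ satisfies $F(a)-F(b)\leq K\delta(a,b)$. If $K<r(P)$, choose $a\not\leq b$ with $d(a,b)>K\delta(a,b)$, and consider the function given by $a\mapsto d(a,b)$ and $b\mapsto0$.
\end{proof}

Call an ordered metric space $Q$ {\bf rayed} if there are increasing $1$-Lipschitz maps $\sigma\colon[0,\infty)\to Q$ and $\beta\colon Q\to\R$ with $\beta\circ\sigma=\id$. The targets in the general theorem of Gargiulo and Ok \cite[Theorem~8]{GO} are rayed, with $-\beta$ a Busemann function.

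Following \cite{GO}, we use a theorem of Schmeidler \cite{Schmeidler}: a non-trivial partial order on a connected space is total, provided that for each $a$ the sets $\{x\geq a\}$ and $\{x\leq a\}$ are closed, and the sets $\{x>a\}$ and $\{x<a\}$ are open.

\begin{corollary}\label{cor:connected}
Suppose $P$ is connected, its order is neither trivial nor total, and $Q$ is rayed. Then for every $K$ there is an increasing $1$-Lipschitz map from a two-point subset of $P$ to $Q$ without an increasing $K$-Lipschitz extension to $P$.
\end{corollary}
\begin{proof}
If $F$ extends $\sigma\circ f$, then $\beta\circ F$ extends $f$. So by Proposition~\ref{prop:metric} it suffices to show that $r:=r(P)$ is infinite. Suppose not. Then $a\leq b$ if and only if $\delta(a,b)=0$, so the order is closed.

Let $a<b$. If $a\not\leq b'$, then
$$d(a,b')\leq r\,\delta(a,b')\leq r\,d(b,b'),$$
which is impossible for $b'$ sufficiently close to $b$. Hence $\{x>a\}$ is open, and by the symmetric argument so is $\{x<a\}$. Schmeidler's theorem now contradicts the assumption on the order.
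\end{proof}

\begin{thebibliography}{99}

\bibitem{Ando}
T. And\^o, {\it On fundamental properties of a Banach space with a cone,} Pacific J. Math. {\bf 12} (1962), 1163--1169.

\bibitem{ACK}
W. Arendt, P. R. Chernoff, and T. Kato, {\it A generalization of dissipativity and positive semigroups,} J. Operator Theory {\bf 8} (1982), 167--180.

\bibitem{GO}
E. Gargiulo and E. A. Ok, {\it Order-preserving extensions of Hadamard space-valued Lipschitz maps,} preprint (2026), arXiv:2603.03549.

\bibitem{JL}
W. B. Johnson and J. Lindenstrauss, {\it Extensions of Lipschitz mappings into a Hilbert space,} in: {\it Conference in Modern Analysis and Probability,} 189--206, Contemp. Math., vol. 26, Amer. Math. Soc., Providence, RI, 1984.

\bibitem{Kirszbraun}
M. D. Kirszbraun, {\it \"Uber die zusammenziehende und Lipschitzsche Transformationen,} Fund. Math. {\bf 22} (1934), 77--108.

\bibitem{LZ}
W. A. J. Luxemburg and A. C. Zaanen, {\it Riesz Spaces, Vol. I,} North-Holland, Amsterdam, 1971.

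\bibitem{McShane}
E. J. McShane, {\it Extension of range of functions,} Bull. Amer. Math. Soc. {\bf 40} (1934), 837--842.

\bibitem{Moreau}
J.-J. Moreau, {\it D\'ecomposition orthogonale d'un espace hilbertien selon deux c\^ones mutuellement polaires,} C. R. Acad. Sci. Paris {\bf 255} (1962), 238--240.

\bibitem{RS}
C. A. Rogers and G. C. Shephard, {\it The difference body of a convex body,} Arch. Math. (Basel) {\bf 8} (1957), 220--233.

\bibitem{Schmeidler}
D. Schmeidler, {\it A condition for the completeness of partial preference relations,} Econometrica {\bf 39} (1971), 403--404.

\bibitem{Valentine}
F. A. Valentine, {\it A Lipschitz condition preserving extension for a vector function,} Amer. J. Math. {\bf 67} (1945), 83--93.

\end{thebibliography}

\end{document}
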